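# Exact Thresholds for Timed Behavioural Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distance of Henzinger, Majumdar and Prabhu measures how far the event times of two timed automata drift apart in the simulation or bisimulation game. Known algorithms only approximate it. We show that deciding whether it is below, equal to, or above a given rational number is EXPTIME-complete. We then show that every positive algebraic number occurs as a distance, and that the question "is the distance at most $\gamma$?" is undecidable for every positive irrational algebraic $\gamma$. For the point-wise distance the boundary lies elsewhere: threshold zero is EXPTIME-complete, and every positive rational threshold is undecidable.

## 1 Introduction

Timed simulation and bisimulation are standard ways of comparing timed automata [2, 8]. Both require every delay to be matched *exactly*. An implementation which is a microsecond late is therefore rejected just like one which never answers.

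Henzinger, Majumdar and Prabhu [15] replaced this verdict by a number. The defender of the game may answer a delay with a different one, and pays the largest difference that ever arises between the times of corresponding events. The value of this game is now called the *maximum-lead distance*. Together with the *point-wise* and *accumulated* distances, it is one of the basic behavioural distances for real-time and weighted systems [12, 22].

Can it be determined exactly? The algorithm of [15] computes it up to any prescribed error, and so do the later algorithms of Chatterjee and Prabhu [10]. No finite precision, however, tells whether the distance is zero, or whether it meets a tolerance with which it happens to coincide. To our knowledge, the decidability of these questions has been open since the distance was introduced in 2005. Nor was it known whether finite distances are always rational.

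We settle these questions as follows.

- Comparing the distance with a rational number, by $<$, $=$ or $>$, is EXPTIME-complete (Theorem 5.3). The algorithm rests on a finite abstraction of games with an unknown positive margin. This is in Sections 4 and 5.
- Every positive irrational algebraic number $\gamma$ is a distance, and deciding whether the distance is at most $\gamma$ is $\Pi^0_1$-complete (Theorem 6.7). Among the nonnegative algebraic thresholds, this question is thus decidable for exactly the rational ones. This is in Section 6.
- The maximum-lead, point-wise and discounted accumulated distances vanish on the same pairs of automata. For the point-wise distance, however, every positive rational threshold is undecidable. This is in Section 7.

All results hold both for simulation and for bisimulation.

## 2 Why Regions Are Not Enough

This section describes the obstacles informally. For a *fixed* rational tolerance $r$, a region construction decides whether the defender can keep all timing differences within $r$. But the distance is an infimum, which need not be attained.

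Let $A$ repeat an action with delay exactly $1$, and let $B$ repeat it with any delay greater than $1$. Then $B$ does not simulate $A$. Still, the distance is $0$, since $B$ can use the delays $1+\varepsilon 2^{-n}$. One cannot simply make all guards non-strict. Suppose $A$ performs $a$ and then $b$, both at time $1$, while $B$ must perform $a$ after time $1$ and then $b$ by time $1$. The distance is $\infty$, and closing the guards makes it $0$.

The real question is whether one of the players can win with *some positive margin* $\delta$, fixed for the whole play. Such a player may need to keep two stored instants apart, while the opponent places new instants between them. If one part of the interval is lost each time this happens, no $\delta$ suffices. If the new instant is later forgotten and the interval is restored, no harm is done. A region records only that the interval is nonempty. We will also record *how each interval descends from earlier ones*, and require that no line of descent is cut infinitely often.

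Irrational values arise for another reason. Suppose the defender must keep two accounts nonnegative, repeatedly adding either $(\theta,\theta-1)$ or $(\theta-1,2\theta-1)$, where $\theta$ grows with the tolerance. If she makes the second choice with frequency $f$, she needs $\theta\ge f$ and $\theta(1+f)\ge1$. The least feasible $\theta$ is $(\sqrt5-1)/2$. At that value she can afford no waste at all, and we will use this to force her to compute exactly.

## 3 Timed Distances, Formally

**Definition 3.1 (Timed Automaton).** A *timed automaton* has finitely many locations, one of them initial, finitely many clocks, and finitely many edges $(\ell,a,g,R,\ell')$. Here $a$ is an action and $R$ is a set of clocks. The guard $g$ is a conjunction of constraints $x\bowtie c$, with ${\bowtie}\in\{<,\le,=,\ge,>\}$ and $c\in\mathbb Q_{\ge0}$. The edge yields a transition
$$(\ell,\nu)\xrightarrow{t,a}(\ell',(\nu+t)[R:=0])$$
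for every real $t\ge0$ such that $\nu+t$ satisfies $g$. All clocks are initially $0$.

Numbers are written in binary. Location invariants and observations can be moved onto the edges, so we omit them.

The *simulation game* on $A,B$ proceeds in rounds. In each round Spoiler either stops the play or takes a transition of $A$. Duplicator must answer with a transition of $B$ having the same action, but possibly another delay. In the *bisimulation game* Spoiler chooses his automaton anew in each round, and Duplicator answers in the other. The *error* $\Delta_n$ of round $n$ is the delay in $A$ minus the delay in $B$. The *lead* after $n$ rounds is $\Delta_1+\dots+\Delta_n$.

**Definition 3.2 (Distances).** Duplicator *wins with tolerance* $\varepsilon\ge 0$ if she has a strategy that always answers and keeps the lead in $[-\varepsilon,\varepsilon]$. The *maximum-lead distance* $d(A,B)\in[0,\infty]$ is the infimum of these $\varepsilon$. The *point-wise distance* $d_\bullet$ is defined by requiring instead $|\Delta_n|\le\varepsilon$ for all $n$. For $0<\beta<1$, the *discounted distance* $d_\beta$ is defined by requiring $\sum_n\beta^n|\Delta_n|\le\varepsilon$.

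Each symbol stands for either the simulation or the bisimulation distance. As in [15], plays need not be time-divergent. Multiplying all constants of both automata by a positive rational multiplies the distances by the same factor. We call this *scaling*.

## 4 Gap Games

We first study the existence of a positive margin in a setting without clocks.

**Definition 4.1 (Gap Game).** A *gap game* $\mathcal G$ of width $k$ is played on a finite directed graph. Each vertex belongs to Eve, belongs to Adam, or is terminal. Non-terminal vertices have at least one outgoing edge.

A vertex $v$ carries a linearly ordered set $P_v$ of at most $k$ *points*, with least element $0$ and greatest element $1$. The initial vertex has only these two points. A play maintains a strictly increasing *placement* $\pi:P_v\to[0,1]$, with $\pi(0)=0$ and $\pi(1)=1$. A *span* is a pair $I=(u,w)$ of points with $u<w$, and its length is $|I|=\pi(w)-\pi(u)$.

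The owner of the current vertex $v$ chooses an edge $v\to v'$, which is of one of two kinds.

- A *deletion* identifies $P_{v'}$ with an ordered subset of $P_v$ containing $0$ and $1$, possibly all of $P_v$. The placement is restricted.
- An *insertion* identifies $P_{v'}$ with $P_v\cup\{z\}$, where $z$ lies between specified consecutive points $z^-<z^+$ of $P_v$. The owner of $v$ chooses $\pi(z)$ strictly between $\pi(z^-)$ and $\pi(z^+)$.

Each terminal vertex $v$ carries a set $T_v$ of spans. Eve wins a play ending in $v$ *with margin* $\delta$ if $|I|\ge\delta$ for some $I\in T_v$. The game also designates one player as the winner of all infinite plays.

Our abstraction forgets the placement. Instead, Eve maintains a set of spans that she claims to be long, and justifies each new claim by older ones. A *weak* link will cost nothing in the guaranteed length, while a *strict* link will cost a factor of two.

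**Definition 4.2 (Thread Game).** The positions of the *thread game* of $\mathcal G$ are pairs $(v,S)$, where $S$ is a set of spans of $v$. Initially $S=\{(0,1)\}$. The owner of $v$ chooses an edge $v\to v'$. The next set $S'$, and *links* from $S$ to $S'$, are then formed as follows.

1. Every span of $S$ whose endpoints survive belongs to $S'$, with a weak link from itself. All other members of $S'$ must have the inserted point as an endpoint.
2. Suppose Adam inserts $z$. For every span $(u,w)$ with $u<z<w$, he names one of $(u,z)$ and $(z,w)$ as its *heir*. Eve may then add new spans $J$ to $S'$. For each of them she supplies one link: either a weak link from some $I\in S$ contained in $J$, or a strict link from some $I\in S$ whose heir is $J$.
3. Suppose Eve inserts $z$. She chooses which new spans to add. A span $(u,z)\in S'$ receives a weak link from $(u,z^+)$, and a span $(z,w)\in S'$ receives a weak link from $(z^-,w)$. Whenever both $(u,z)$ and $(z,w)$ are in $S'$, each also receives a strict link from $(u,w)$. Her choice is legal only if all these links start in $S$.

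A *thread* is a sequence of consecutive links starting from the initial span. Eve wins at a terminal position $(v,S)$ if $S\cap T_v\ne\emptyset$. She wins an infinite play if she is the designated winner of infinite plays in $\mathcal G$ and every thread has finitely many strict links.

**Lemma 4.3.** *If Eve wins $\mathcal G$ with some margin $\delta>0$, then she wins the thread game.*

*Proof.* Assume $\delta\le1$. Eve runs on the side a play of $\mathcal G$ that follows her winning strategy. She also assigns a *level* $\lambda(I)\in\mathbb N$ to every current span, maintaining
$$|I|<(\lambda(I)+1)\,\delta,\qquad S=\{I\mid\lambda(I)\ge1\}.\tag{1}$$
Levels will not increase along weak links, and will decrease along strict links. Initially $\lambda(0,1)=\lfloor1/\delta\rfloor$. Surviving spans keep their levels, which takes care of deletions.

Suppose Eve inserts $z$. She places it as her strategy prescribes, and gives each new span $J$ the level $\lfloor|J|/\delta\rfloor$. By (1), every old span containing $J$ has level at least $\lambda(J)$. If both $(u,z)$ and $(z,w)$ have positive level, then $(u,w)$ is longer than each by at least $\delta$, and so has a strictly greater level. Thus all links required by rule 3 start in $S$ and behave as claimed.

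Suppose Adam inserts $z$ and names heirs. For a new span $J$, let $\lambda(J)$ be the maximum of $0$, of $\lambda(I)$ over the old spans $I$ contained in $J$, and of $\lambda(I)-1$ over the old spans $I$ with heir $J$. If this maximum is positive, Eve adds $J$ with a link that attains it.

It remains to find a move of Adam in the side play that preserves (1). We need $\pi(z)$ to be

- strictly above $\pi(z^-)$ and all numbers $\pi(w)-(\lambda(z,w)+1)\delta$ with $w>z$;
- strictly below $\pi(z^+)$ and all numbers $\pi(u)+(\lambda(u,z)+1)\delta$ with $u<z$.

It suffices that each lower bound is smaller than each upper bound. Clearly $\pi(z^-)<\pi(z^+)$. The inequality $\pi(z^-)-\pi(u)<(\lambda(u,z)+1)\delta$ is trivial for $u=z^-$, and otherwise follows from $\lambda(u,z)\ge\lambda(u,z^-)$. The inequality for $z^+$ is symmetric. Finally, for $u<z<w$, the heir of $(u,w)$ has level at least $\lambda(u,w)-1$. Hence
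$$\pi(w)-\pi(u)<(\lambda(u,w)+1)\delta\le(\lambda(u,z)+1)\delta+(\lambda(z,w)+1)\delta .$$

With this strategy, every thread has at most $1/\delta$ strict links. The side play visits the same vertices and is won by Eve. If it is infinite, she therefore wins the thread game. If it ends in $v$, some $I\in T_v$ has length at least $\delta$, and $I\in S$ by (1). ∎

The converse needs a uniform bound on the number of strict links.

**Lemma 4.4.** *Suppose Eve has a winning strategy in the thread game under which every thread has at most $H$ strict links. Then she wins $\mathcal G$ with margin $2^{-H-1}$.*

*Proof.* Eve runs that strategy on the side. For $I\in S$, let $h(I)\le H$ be the largest number of strict links on a thread ending in the current occurrence of $I$, and put $f(I)=2^{-h(I)-1}$. A weak link from $I$ to $J$ gives $f(J)\le f(I)$, and a strict link gives $f(J)\le f(I)/2$. Eve maintains
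$$|I|>f(I)\quad\text{for all }I\in S.\tag{2}$$
This holds initially and is preserved by surviving spans.

When Adam places a point, Eve takes the longer part of each split span as its heir, breaking ties arbitrarily. Both kinds of link in rule 2 then preserve (2).

When Eve has to place $z$, her strategy first determines $S'$. She needs $\pi(z)$ to be

- strictly above $\pi(z^-)$ and all $\pi(u)+f(u,z)$ with $(u,z)\in S'$;
- strictly below $\pi(z^+)$ and all $\pi(w)-f(z,w)$ with $(z,w)\in S'$.

The weak links give $f(u,z)<\pi(z^+)-\pi(u)$ and $f(z,w)<\pi(w)-\pi(z^-)$. The strict links give
$$f(u,z)+f(z,w)\le f(u,w)<\pi(w)-\pi(u).$$
So each lower bound is smaller than each upper bound, and $\pi(z)$ exists.

An infinite play can occur only if Eve is the designated winner. At a terminal vertex, (2) provides the margin. ∎

The bound $H$ comes from finite memory, by the argument that Bojańczyk used for limitedness [5]. We need two classical facts. A nondeterministic Büchi automaton with $n$ states has an equivalent deterministic parity automaton with $2^{O(n\log n)}$ states and $O(n)$ priorities [19]. Finite parity games are positionally determined, and those of size $s$ with $p$ priorities can be solved in time $s^{O(p)}$ [23].

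**Theorem 4.5.** *Whether Eve wins a gap game $\mathcal G$ of width $k$ with some positive margin is decidable in time $(2|\mathcal G|)^{\mathrm{poly}(k)}$. If she does, and infinite plays belong to Adam, then she does so within a bounded number of moves.*

*Proof.* Number the points at each vertex in increasing order. A Büchi automaton with $O(k^2)$ states can read the successive sets of links and guess a thread with infinitely many strict links. Determinise it, complement it, and take the product with the thread game. If infinite plays belong to Adam, declare them all lost for Eve. This gives a parity game of size $|\mathcal G|\,2^{\mathrm{poly}(k)}$ with $O(k^2)$ priorities, which can be solved in the stated time.

If Eve loses it, Lemma 4.3 shows that no positive margin exists. Otherwise fix a positional winning strategy, and let $N$ be the number of positions of the product. Suppose some thread under this strategy has more than $Nk^2$ strict links. Two of them end in the same span at the same product position. Repeating the segment between these two occurrences gives an infinite play that follows the strategy and has a thread with infinitely many strict links. This is impossible, so Lemma 4.4 applies with $H=Nk^2$.

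If infinite plays belong to Adam, no product position repeats under the strategy. Plays then have at most $N$ moves. ∎

## 5 Rational Thresholds

### 5.1 The Upper Bound

Gap games handle both strict comparisons. For $d<r$ the player who needs a margin is Duplicator, and for $d>r$ it is Spoiler.

**Proposition 5.1.** *Given $A,B$ with $n$ clocks in total and $r\in\mathbb Q_{\ge0}$, one can construct in exponential time gap games $\mathcal G_<$ and $\mathcal G_>$ of width $n+5$ with the following properties. Eve wins $\mathcal G_<$ with some positive margin iff $d(A,B)<r$, and she wins $\mathcal G_>$ with some positive margin iff $d(A,B)>r$.*

*Proof.* By scaling, assume that $r$ and all constants are integers. Let $M$ be the largest constant. Write $\tau_A,\tau_B$ for the times elapsed in the two automata. Since Spoiler may stop after any round, and safety games are determined, we have the following.

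- $d<r$ iff, for some $\delta\in(0,1]$, Duplicator can always answer and ensure $r-|\tau_A-\tau_B|\ge\delta$ whenever Spoiler stops.
- $d>r$ iff, for some $\delta\in(0,1]$, Spoiler can force either that Duplicator has no answer, or a stop with $|\tau_A-\tau_B|-r\ge\delta$.

An answer leading to $|\lfloor\tau_A\rfloor-\lfloor\tau_B\rfloor|\ge r+2$ makes the absolute lead greater than $r+1$. It loses at once in both games, so we forbid it.

*Types.* The *timestamps* of a position are $\tau_A$, $\tau_B$, and the time $\rho_x$ at which each clock $x$ was last reset, measured in its own automaton. Their fractional parts, together with $0$ and $1$, form the placement. The *type* of the position records:

- the two locations, whose turn it is, and any pending action with its side;
- the number of points, and which point is the fractional part of each timestamp;
- for each clock $x$, the number $\min(\lfloor\tau\rfloor-\lfloor\rho_x\rfloor,\,M+1)$, where $\tau$ is the current time of its automaton;
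- the number $\lfloor\tau_A\rfloor-\lfloor\tau_B\rfloor$, truncated to $[-K,K]$, where $K=M+r+2$.

There are exponentially many types. The type determines the truth of every guard, since a clock with recorded number $M+1$ has value greater than $M$. Between rounds, the last item is not truncated.

*Moves.* A transition is specified by an edge and by the integer and fractional parts of the new time. The fractional part is either an existing point other than $1$, or a new point between two consecutive ones. Call this finite information its *place*.

For Spoiler, describe the integer part by its increment $j\ge0$. The legality of the move and the new type depend only on the old type, the edge, the place and $j$. All $j\ge K+r+1$ have the same effect.

For Duplicator, describe the integer part by its difference from the integer part on Spoiler's side. This difference lies in $[-r-1,r+1]$. If the last item of the type is not $\pm K$, her increment is then known. Otherwise her increment is at least $K-r-1=M+1$, so her delay is positive and all her clock numbers reach $M+1$. Again, legality and the new type are determined.

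Thus the types are the vertices of a gap game, with some intermediate vertices added. A transition becomes an optional insertion, followed by the deletion of unused points. In $\mathcal G_<$ Eve is Duplicator, and in $\mathcal G_>$ she is Spoiler. Duplicator wins the infinite plays.

*Terminals.* If Duplicator has no answer, put $T=\emptyset$ in $\mathcal G_<$ and $T=\{(0,1)\}$ in $\mathcal G_>$.

If Spoiler stops, consider the quantity $\pm(r-|\tau_A-\tau_B|)$ that Eve wants to be at least $\delta$. It has the form $j+\pi(u)-\pi(w)$, where the integer $j$ and the points $u,w$ are determined by the type. So its sign is determined as well. If it is not positive, put $T=\emptyset$. Otherwise it is a sum of lengths of spans between consecutive points, with multiplicities determined by the type. Let $T$ consist of these spans.

Let $c\ge1$ bound the number of summands over all types. If a span in $T$ has length at least $\delta$, the sum is at least $\delta$. If the sum is at least $\delta$, some span in $T$ has length at least $\delta/c$. The existence of a positive margin is therefore preserved in both directions. ∎

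### 5.2 The Lower Bound

Our reductions build a single automaton, in which control states $q$ have a *left* location $q$ and a *right* location $q'$. The automata $A$ and $B$ start on the left and on the right, respectively.

Duplicator's choices are implemented by defender's forcing [16]. To let her choose among the pairs $(q_1,q_1'),\dots,(q_m,q_m')$ from $(q,q')$, we use the following edges, for all $i$ and all $j\ne i$:
$$q\xrightarrow{a}\langle q\rangle,\qquad q\xrightarrow{a}\langle q,i\rangle,\qquad q'\xrightarrow{a}\langle q,i\rangle,$$
$$\langle q\rangle\xrightarrow{i}q_i,\qquad\langle q,i\rangle\xrightarrow{i}q_i',\qquad\langle q,i\rangle\xrightarrow{j}q_j.$$
All have guard $y=0$, for a clock $y$ that has just been reset. If Spoiler moves to $\langle q\rangle$, Duplicator picks some $i$, and the action $i$ then leads to $(q_i,q_i')$. After any other move of Spoiler, on either side, she can make the two locations equal.

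**Proposition 5.2.** *It is EXPTIME-hard to distinguish $d(A,B)=0$ from $d(A,B)=\infty$.*

*Proof.* A *countdown game* consists of a finite graph with an initial vertex and positive integer edge labels, together with a target $c$. Repeatedly, Player 1 names the label of an outgoing edge, and Player 2 follows an edge with that label. Deciding whether Player 1 can make the sum of the labels hit $c$ is EXPTIME-complete [17].

Use clocks $x,y$, where $x$ is never reset. Naming $n$ is an action available on both sides, with guard $y=n$ and reset of $y$. Duplicator then chooses the successor vertex by forcing. The left location of each vertex has an additional action with guard $x=c\wedge y=0$, which the right location lacks.

The actions determine all delays, so the clock valuations agree on both sides and the lead is always $0$. If Player 1 wins, Spoiler leaves Duplicator without an answer, playing only on the left. Otherwise she follows the strategy of Player 2, copies Spoiler once the locations are equal, and wins even the bisimulation game with tolerance $0$. ∎

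**Theorem 5.3.** *Given timed automata $A,B$ and $r\in\mathbb Q_{\ge0}$, each of the problems $d(A,B)<r$, $d(A,B)=r$ and $d(A,B)>r$ is EXPTIME-complete.*

*Proof.* Proposition 5.1 and Theorem 4.5 decide both strict comparisons in exponential time, and hence also equality. Proposition 5.2 gives hardness. ∎

## 6 About Irrational Thresholds

### 6.1 A Small Programming Language

We describe the remaining reductions in an intermediate language.

**Definition 6.1 (Program).** A *program* has finitely many control states, and finitely many registers with values in $[-1,1]$ and rational initial values. One register, written $0$, always holds zero. Each control state carries one of the following instructions:

- Spoiler chooses the next state from a nonempty list;
- Duplicator chooses the next state from a nonempty list;
- Duplicator assigns a value to a specified register, and control passes to a specified state;
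- $\mathsf{test}(v,v',D)$, with registers $v,v'$ and rational $D\ge2$, which ends the play with *cost* $D+(v-v')/2$.

Duplicator *$\varepsilon$-wins* if she can ensure that the play is infinite or has cost at most $\varepsilon$.

**Lemma 6.2.** *From a program one can compute $A,B$ such that, for every $\varepsilon\ge2$, the following are equivalent: Duplicator $\varepsilon$-wins the program; she wins the simulation game with tolerance $\varepsilon$; she wins the bisimulation game with tolerance $\varepsilon$.*

*Proof.* Add a spare register, and let $v_1,\dots,v_m$ be all the registers. We store them as phases of periodically reset clocks, in the manner of [14]. Use clocks $x_1,\dots,x_m,y$ and put $\Lambda=3m+3$.

A *sweep* is a path of $m+1$ edges, with actions reserved for this purpose. Edge $i\le m$ has guard $x_i=\Lambda$ and resets $x_i$. The last edge has guard $y=\Lambda$ and resets $y$. The value $v_i$ is represented by edge $i$ firing at time $3i+v_i$ within the sweep, so a sweep preserves all values. Replacing the guard of edge $i$ by $3i-1\le y\le3i+1$ *overwrites* $v_i$. An initial sweep, with guards $y=3i+v_i$, sets the initial values.

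The registers of the program are those on the right side. Instructions are translated as follows.

- A choice of Spoiler uses distinct actions with guard $y=0$, on both sides. A choice of Duplicator uses forcing.
- An assignment is an overwriting sweep on both sides. The left source of the overwriting edge gets a second copy of that edge, leading to the *right* target. So Duplicator chooses the value on the right, unless Spoiler lets her make the locations equal.
- For $\mathsf{test}(v,v',D)$, both sides first overwrite the spare register, without the extra edge. Let $s$ be its value on the left. Duplicator then chooses one of two *endings* by forcing. Each consists of one edge on either side, with a common action, leading to a deadlock.

Measured from the end of the last sweep, the endings fire at the following times.

| | left | right | absolute lead |
|---|---|---|---|
| first ending | $1+s$ | $1+D+v$ | $D+v-s$ |
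| second ending | $1+D+s$ | $1+v'$ | $D+s-v'$ |

The time $c+v_i$ is enforced by the guard $x_i=c+\Lambda-3i$. The smaller of the two leads is at most their average, which is the cost of the test. Equality holds for $s=(v+v')/2$.

Outside the endings, corresponding events differ in time by at most $2$. Moreover, every edge leaving a reachable state is enabled after some delay. It fires within $1$ of a nominal time that depends only on the edge and on the number of completed sweeps. So once the locations are equal, Duplicator keeps the lead in $[-2,2]$ by copying edges, whatever the registers hold.

Hence an $\varepsilon$-winning strategy in the program wins the bisimulation game, and thus also the simulation game. Conversely, if Duplicator does not $\varepsilon$-win the program, then Spoiler can force a cost above $\varepsilon$. He follows that strategy on the left, choosing $s=(v+v')/2$ at the test. Her answers are exactly her options in the program, so he wins the simulation game. ∎

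**Lemma 6.3.** *The set of $\varepsilon$ for which Duplicator $\varepsilon$-wins a given program is closed and upward closed.*

*Proof.* Upward closure is clear. For a control state $q$, let $W_n(q)$ be the set of pairs of a register valuation and a number $\varepsilon$ from which she can avoid losing for $n$ instructions. These sets decrease with $n$. By induction they are closed, because tests are closed conditions, choices give finite unions or intersections, and assignments give projections along the compact interval $[-1,1]$.

From $\bigcap_nW_n$ she can remain in $\bigcap_nW_n$. At her discrete choices this follows by the pigeonhole principle, and at assignments by compactness. This closed set is therefore her winning region. ∎

**Assertions.** Fix a real algebraic $\gamma\ge4$. A *bound* is a function $b(\varepsilon)=p\varepsilon+c$, where $p$ is a positive even integer, $c\in\mathbb Q$, and $|b(\gamma)|\le2$.

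In the macro "assert $v-v'\le b$", Spoiler either lets the play continue or challenges. After a challenge, Duplicator fills auxiliary registers to form a chain $v'=u_0,u_1,\dots,u_{p/2}=v$. Spoiler then selects some $\mathsf{test}(u_{i+1},u_i,-c/p)$. This is a legal test, as $-c/p\ge\gamma-1$.

The test has cost at most $\varepsilon$ iff $u_{i+1}-u_i\le2b(\varepsilon)/p$. Since she may space the chain evenly, Duplicator $\varepsilon$-wins the challenge iff $v-v'\le b(\varepsilon)$.

### 6.2 Forcing a Linear Equation

In this subsection $\gamma\ge4$ is irrational, of degree $n\ge2$. Assertions only compare differences of registers with constants. We show that at $\varepsilon=\gamma$, an infinite sequence of them can verify a multiplication. Inequalities between vectors are read coordinatewise. Call a vector *generic* if its coordinates are positive and linearly independent over $\mathbb Q$.

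We use the following consequence of Kronecker's approximation theorem.

> **(K)** If a real $n\times n$ matrix $X$ has a generic vector in its kernel, then the vectors $Xm$, with $m$ a positive integer vector, are dense in the image of $X$.

Indeed, let $\zeta$ be that generic vector and $y\in\mathbb R^n$. By Kronecker's theorem, $y+s\zeta$ comes arbitrarily close to $\mathbb Z^n$ for arbitrarily large $s>0$. The nearby integer vectors $m$ are positive, and $Xm$ is close to $Xy$. By doubling, (K) also holds with positive even vectors $m$.

**Lemma 6.4.** *There are a vector $w>0$ with $w_1<w_2$, an $n\times n$ matrix $F(\varepsilon)$ of bounds, and a vector $t(\varepsilon)$ such that each $t_i-1$ is a bound, with the following properties. Write $F=F(\gamma)$ and $g_j=-F_{jj}$.*

1. *All $g_j$ and all off-diagonal entries of $F$ are positive.*
2. *The set $\{Fm\mid m\in\mathbb N^n\}$ is a dense subset of $w^\perp$.*
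3. *$w\cdot g\le\min_iw_i$.*
4. *$t(\gamma)>0$ and $w\cdot t(\gamma)=w\cdot g$.*

*Proof.* The companion matrix of the minimal polynomial of $\gamma$ has $\gamma$ as a simple eigenvalue. Choose left and right eigenvectors $w_0,\rho_0\in\mathbb Q(\gamma)^n$. Simplicity gives $w_0\cdot\rho_0\ne0$, and we may take this product to be positive. The coordinates of each eigenvector are independent over $\mathbb Q$. Indeed, the rational vectors orthogonal to it form a proper subspace invariant under the matrix or its transpose, and this subspace is zero by irreducibility.

Take a real invertible $T$ sending $\rho_0$ to the all-ones vector $\mathbf 1$, and $w_0^\perp$ onto $\mathbf 1^\perp$. Then $T\rho_0$ and $w_0^{\mathsf T}T^{-1}$ are positive. This is an open condition, so some rational $T$ satisfies it too. Conjugating by it gives a rational matrix $C$ with generic left and right eigenvectors $w,\rho\in\mathbb Q(\gamma)^n$ for $\gamma$. After permuting coordinates, $w_1<w_2$. The image of $\gamma I-C$ is $w^\perp$.

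For each $j$, the vector $w_j\mathbf 1-(w\cdot\mathbf 1)\mathbf e_j$ lies in $w^\perp$, where $\mathbf e_j$ is the $j$-th unit vector. Its $j$-th coordinate is negative and the others are positive. By (K), we can approximate a small positive multiple of it by $(\gamma I-C)p_j$, with $p_j$ a positive even vector. Let $P$ have the columns $p_j$, and set
$$F(\varepsilon)=(\varepsilon I-C)P.$$
For small enough multiples and close enough approximations, the entries are bounds and items 1 and 3 hold.

For large $\kappa$, the matrix $F+\kappa I$ is positive, and has the positive left eigenvector $w$ with eigenvalue $\kappa$. By the Perron–Frobenius theorem, the kernel of $F$ is spanned by some $\zeta>0$. In particular, the image of $F$ is $w^\perp$. The nonzero vector $P\zeta$ lies in the kernel of $\gamma I-C$, so it is a multiple of $\rho$. Its $n$ coordinates are thus independent over $\mathbb Q$, and they lie in the rational span of the $n$ coordinates of $\zeta$. Hence $\zeta$ is generic, and (K) gives item 2.

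The coordinates of $w$ form a $\mathbb Q$-basis of $\mathbb Q(\gamma)$, so $w\cdot g=w\cdot q$ for some $q\in\mathbb Q^n$. Put $t(\varepsilon)=q+(\varepsilon I-C)p$, with $p$ positive and even. Since $g-q\in w^\perp$, (K) lets us make $t(\gamma)$ as close to $g$ as we like. As $0<g_i\le1$, this gives item 4 and makes each $t_i-1$ a bound. ∎

The program $\mathsf{Loop}$ maintains a vector $e\in[0,2]^n$. Each $e_i$ is represented as $1+v_i$ or as $1-v_i$ for a register $v_i$, with the sign fixed once for each coordinate. The program repeats the following forever: Duplicator chooses an index $j$, writes a vector $e'$ into a second bank of registers, and asserts
$$e_i'-e_i\le F_{ij}(\varepsilon)\qquad(1\le i\le n).$$
The two banks then exchange roles. For either sign, $e'_i-e_i$ is a difference of two registers.

**Lemma 6.5.** *Start $\mathsf{Loop}$ from $e\in[0,2]^n$.*

1. *If $\varepsilon<\gamma$, Duplicator does not $\varepsilon$-win.*
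2. *If $w\cdot e=w\cdot g$, she $\gamma$-wins.*
3. *If $w\cdot e<w\cdot g$, she does not $\gamma$-win.*

*Proof.* She wins exactly if she can continue forever with true assertions.

For item 1, every entry of $F(\varepsilon)$ is smaller than the corresponding entry of $F$. So the nonnegative quantity $w\cdot e$ drops by at least a fixed positive amount in each iteration.

For item 2, some $j$ satisfies $e_j\ge g_j$. She adds column $j$ of $F$ to $e$. The result is nonnegative and has the same product with $w$. By Lemma 6.4(3), its coordinates are at most $1$, so she can repeat this forever.

Item 3 uses the least-action argument from chip-firing (see, e.g., [13]). The set $\{y\in w^\perp\mid e+y<g\}$ is nonempty and open in $w^\perp$. So there is $m^*\in\mathbb N^n$ with $e+Fm^*<g$. Suppose she continues forever, and let $m$ count how often each index has been chosen so far. Consider the first time she chooses an index $j$ with $m_j=m^*_j$. At that time $m\le m^*$. As the off-diagonal entries of $F$ are positive, the current $j$-th coordinate is at most
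$$(e+Fm)_j\le(e+Fm^*)_j<g_j.$$
Her assertion then requires $e'_j<0$, which is impossible. ∎

Put $\mu=w_1/w_2\in(0,1)$, and fix a rational $\eta\in(0,1]$ with $\eta\le\min_it_i(\gamma)$.

The program $\mathsf{Check}(v,v')$ works as follows. Spoiler chooses a sign $\sigma$, which determines $u=\sigma\cdot(v,-v',0,\dots,0)$. Duplicator writes a vector $e$ and asserts $e_i\le u_i+t_i(\varepsilon)$ for all $i$. Then $\mathsf{Loop}$ starts from $e$. We represent $e_i$ with the same sign that the register has in $u_i$. Each of these assertions then compares a difference of two registers with the bound $t_i-1$.

**Lemma 6.6.** *Duplicator $\gamma$-wins $\mathsf{Check}(v,v')$ if $v'=\mu v$ and $0\le v\le\eta$. She does not $\gamma$-win if $v'\ne\mu v$.*

*Proof.* We have $w\cdot u=\sigma w_2(\mu v-v')$. In the first case she writes $e=u+t(\gamma)$. Then $e\ge0$ and $w\cdot e=w\cdot g$, so $e\le\mathbf 1$ and Lemma 6.5(2) applies. In the second case Spoiler chooses $\sigma$ with $w\cdot u<0$. True assertions then force $w\cdot e<w\cdot g$, and Lemma 6.5(3) applies. ∎

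### 6.3 Simulating Counters

**Theorem 6.7.** *Let $\gamma>0$ be an irrational algebraic number. There are timed automata with $d(A,B)=\gamma$. The problems $d(A,B)\le\gamma$ and $d(A,B)=\gamma$ are $\Pi^0_1$-complete.*

*Proof.* By scaling, assume $\gamma\ge4$. By Lemmas 6.5(1) and 6.6, Duplicator $\varepsilon$-wins $\mathsf{Check}(0,0)$ iff $\varepsilon\ge\gamma$. Lemma 6.2 turns this program into automata at distance $\gamma$.

For hardness, we reduce from the non-halting problem for deterministic two-counter machines started with empty counters. A counter with value $k$ is represented by a register $v=\eta\mu^k$. Choose bounds $b_0,b_1$ with
$$-\eta<b_0(\gamma)<-\mu\eta,\qquad\mu\eta<b_1(\gamma)<\eta.$$
The instructions of the machine are translated as follows.

- *Increment.* Duplicator writes $v'$, and Spoiler may branch to $\mathsf{Check}(v,v')$. If he does not, $v$ and $v'$ exchange roles, which is recorded in the control state.
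- *Zero test.* Duplicator either declares zero and asserts $0-v\le b_0$, or declares nonzero and asserts $v-0\le b_1$.
- *Decrement*, which follows a nonzero declaration. This is like an increment, with $\mathsf{Check}(v',v)$.
- *Halt.* This is $\mathsf{test}(0,0,D)$ for a rational $D>\gamma$.

At $\varepsilon=\gamma$, a faithful simulation survives every challenge, and Spoiler wins by challenging the first deviation. So Duplicator $\gamma$-wins iff the machine does not halt.

Give Spoiler an initial option of branching to $\mathsf{Check}(0,0)$, and apply Lemma 6.2. The resulting automata satisfy $d\ge\gamma$. By Lemma 6.3, they satisfy $d\le\gamma$ iff Duplicator $\gamma$-wins the program. Both problems are therefore $\Pi^0_1$-hard.

For membership, $d>\gamma$ holds iff $d>r$ for some rational $r>\gamma$. This is semi-decidable by Theorem 5.3, and so, symmetrically, is $d<\gamma$. ∎

**Corollary 6.8.** *For a real algebraic $\gamma\ge0$, the problem $d(A,B)\le\gamma$ is decidable iff $\gamma$ is rational. Given four timed automata, it is undecidable whether $d(A,B)=d(A',B')$.*

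*Proof.* The first claim combines Theorems 5.3 and 6.7. For the second, fix $A',B'$ at distance $\sqrt2$. ∎

In particular, no algorithm can output the distance in a notation for which equality of values is decidable.

## 7 The Point-wise and Discounted Distances

At threshold zero, our algorithm also covers the other two distances.

**Theorem 7.1.** *For every $\beta\in(0,1)$, the conditions $d(A,B)=0$, $d_\bullet(A,B)=0$ and $d_\beta(A,B)=0$ are equivalent. Deciding them is EXPTIME-complete.*

*Proof.* If the lead stays in $[-\varepsilon,\varepsilon]$, then $|\Delta_n|\le2\varepsilon$ for all $n$. So $d_\bullet\le2d$ and $d_\beta\le2d/(1-\beta)$.

Conversely, let $d>0$. Apply the last sentence of Theorem 4.5 to $\mathcal G_>$ with $r=0$. It gives $N$ and $\delta>0$ such that, within $N$ rounds, Spoiler can leave Duplicator without an answer or force an absolute lead of at least $\delta$. In the latter case $|\Delta_n|\ge\delta/N$ for some $n\le N$. Hence $d_\bullet\ge\delta/N$ and $d_\beta\ge\beta^N\delta/N$.

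The complexity follows from Theorem 5.3 and Proposition 5.2. ∎

Above zero the point-wise distance behaves differently, because an error involves four timestamps while a lead involves only two.

**Theorem 7.2.** *For every rational $r>0$, it is undecidable whether $d_\bullet(A,B)\le r$.*

*Proof.* By scaling, let $r=4$. Lemma 6.2 holds for the point-wise games when $\varepsilon\ge4$. Indeed, leads in $[-2,2]$ give errors in $[-4,4]$, and each ending starts with lead $0$, so its error equals its lead.

We add a new kind of test. Let $a=v_i-v_j$ and $b=v_k-v_l$ be differences of registers such that always $|a+b|\le2$. As before, the spare register gets a value $s$ on the left, and Duplicator chooses an ending. Each ending now has two events on either side, at the following times.

| | left | right | second absolute error |
|---|---|---|---|
| first ending | $1,\ 4+s$ | $1+v_j,\ 8+v_i$ | $4+a-s$ |
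| second ending | $1,\ 8+s$ | $1+v_l,\ 4+v_k$ | $4+s-b$ |

The first errors lie in $[-1,1]$. The smaller of the second errors is at most $4+(a-b)/2$, with equality for $s=(a+b)/2$. So this implements a test of cost $4+(a-b)/2$. The proofs of Lemmas 6.2 and 6.3 are otherwise unchanged.

Now let $\mathsf{Check}(v,v')$ be a choice of Spoiler between the two tests with $\{a,b\}=\{v'-0,\ v-v'\}$. Here $a+b=v$, and the costs are $4\pm(v'-v/2)$. Duplicator therefore $4$-wins this check iff $v'=v/2$.

Use the counter simulation of Theorem 6.7 with this check and with $\gamma=4$, $\mu=1/2$, $\eta=1$. Then $d_\bullet(A,B)\le4$ iff the machine does not halt. ∎

## 8 Related Work & Conclusion

The closest works are [15], which introduced the maximum-lead distance, and [10], which added time-divergence conditions and eventual and long-run average variants. Both approximate the distance. The three kinds of distance considered here are compared in [22], and [12] gives algorithms for them on finite transition systems. Distances between timed *languages*, rather than branching distances, are studied in [9, 20].

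Unknown positive margins also occur in robust control of timed automata [3, 6, 21], where an adversary perturbs the controller's delays, and in the sampling problem [1], which is solved through limitedness. In our games both players choose arbitrary real delays, and the margin only concerns the outcome. The passage from "finitely many" to "boundedly many" through finite-memory strategies, used in Theorem 4.5, comes from [5]. It also underlies results on population control [4] and on synthesis over ordered data [11]. Threads of weak and strict links, and their recognition by Büchi automata, come from size-change termination [18]. What we add are the rules of Definition 4.2, which make this method sound and complete when both players insert real points. By contrast, timed control with an unknown sampling rate is undecidable [7].

**Concluding Remarks.** The maximum-lead distance can be compared exactly with every rational number, in exponential time. This does not extend to any positive irrational algebraic threshold, nor to positive rational thresholds for the point-wise distance. We have not treated the variants of [10], positive thresholds for the discounted distance, or the strict comparison $d<\gamma$ for irrational algebraic $\gamma$. The eventual and average variants seem to need a further idea, since the lead can no longer be confined to a bounded interval.
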